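\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{On the saturation spectrum of non-bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a graph $F$, the saturation spectrum of $F$ is the set of possible numbers of edges in an $n$-vertex edge-maximal graph with no subgraph $F$. We show that if $F$ has chromatic number $r+1\geq 3$, then the spectrum contains every integer between $Cn$ and $t_r(n)-Cn$, where $t_r(n)$ is the number of edges of the Tur\'an graph and $C$ depends only on $F$. Thus, for each non-bipartite graph, almost all the integers between the saturation number and the extremal number occur. Further, if $F$ is colour-critical then only $O(n)$ of them are missing. Results of this kind were known for cliques, odd cycles and a few other special graphs. Our proof also applies when finitely many non-bipartite graphs are forbidden.
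\end{abstract}

\section{Introduction}\label{sec:intro}

Given a family $\cF$ of graphs, we call a graph $G$ \emph{$\cF$-free} if it has no subgraph isomorphic to a member of $\cF$. We call $G$ \emph{$\cF$-saturated} if it is $\cF$-free but ceases to be so whenever a new edge is added. Write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and let
\[
 \Spec(n,\cF)=\{e(G): v(G)=n \text{ and $G$ is $\cF$-saturated}\}.
\]
This set is the \emph{saturation spectrum}, or \emph{edge spectrum}, of $\cF$. Its least element is the saturation number $\sat(n,\cF)$, and its greatest element is the extremal number $\ex(n,\cF)$. If $\cF=\{F\}$ then we write $F$ in place of $\cF$.

The two ends of the spectrum have a long history. Let $t_r(n)$ be the number of edges in the balanced complete $r$-partite graph on $n$ vertices. By the Erd\H{o}s--Stone--Simonovits theorem \cite{ErdosStone,ErdosSimonovits}, if $\chi(F)=r+1$ then $\ex(n,F)=t_r(n)+o(n^2)$. We call $F$ \emph{colour-critical} if deleting some edge lowers its chromatic number. Simonovits \cite{Simonovits} showed that for such a graph, with $r\geq2$, we have $\ex(n,F)=t_r(n)$ for all large $n$. At the other end, Erd\H{o}s, Hajnal and Moon \cite{EHM} determined the saturation numbers of cliques, and K\'aszonyi and Tuza \cite{KT} showed that always $\sat(n,F)=O(n)$. See \cite{survey} for a survey.

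Which of the integers in between occur? Gould \cite{GouldTalk} lists this among the fundamental questions on saturated graphs, and so far it has been treated case by case. Barefoot, Casey, Fisher, Fraughnaugh and Harary \cite{BCFFH} proved that, for $n\geq5$,
\begin{equation}\label{eq:triangle}
 \Spec(n,K_3)=\{k(n-k):1\leq k\leq n/2\}\cup\bigl\{2n-5,\ldots,\lfloor (n-1)^2/4\rfloor+1\bigr\}.
\end{equation}
Amin, Faudree, Gould and Sidorowicz \cite{AFGS} dealt with larger cliques. Fuller and Gould \cite{FG} studied cliques with an edge removed, and the spectrum of $K_4$ less an edge was completed by Gao, Hou and Ma \cite{GHM}. More recently, Gould, K\"undgen and Kang \cite{GKK} determined the spectrum of $C_5$, and all but $O(kn)$ values of the spectrum of $C_{2k+1}$. There are also results for paths and stars \cite{BD}, and for unions of disjoint cycles \cite{Ma}. We do not know of an earlier result that covers all non-bipartite graphs, or even all colour-critical ones. We prove the following.

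\begin{theorem}\label{thm:main}
Let $\cF$ be a finite family of graphs in which the least chromatic number is $r+1\geq3$. Then there is a constant $C=C(\cF)$ such that, for all $n$, every integer $m$ with
\[
 Cn\leq m\leq t_r(n)-Cn
\]
is the number of edges of some $n$-vertex $\cF$-saturated graph.
\end{theorem}

By \eqref{eq:triangle}, neither of the two terms $Cn$ can be replaced by $o(n)$ in general. Combining Theorem~\ref{thm:main} with the results on $\ex(n,F)$ quoted above immediately gives our second theorem.

\begin{theorem}\label{thm:missing}
Let $F$ be a non-bipartite graph. Then $|\Spec(n,F)|\sim\ex(n,F)$ as $n\to\infty$. If $F$ is colour-critical, then $\Spec(n,F)$ contains all but $O(n)$ of the integers between $\sat(n,F)$ and $\ex(n,F)$.
\end{theorem}

Let us see where the difficulty lies. We build a saturated graph one vertex at a time, and it is not hard to steer the number of edges to within a constant of $m$. However, saturation forces some edges that we did not choose, and these can cancel the effect of our choices. For example, a complete bipartite graph $K_{a,b}$ with a maximal matching inside each part has
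\[
 ab+\lfloor a/2\rfloor+\lfloor b/2\rfloor\equiv\binom{a+b}{2}\pmod 2
\]
edges, so the parity is the same for every split of the vertices. For a general $F$ we have no description of the forced edges. Instead, we offer the last vertex many independent binary choices, each of which changes its degree by one, and we prove that reversing a typical choice leaves the forced edges unchanged. For this we use a theorem of Alon, Hanneke, Holzman and Moran \cite{AHHM} on partial functions, and the Satisfiability Coding Lemma of Paturi, Pudl\'ak and Zane \cite{PPZ}.

Here is the plan of the paper. In Section~\ref{sec:seed} we construct a bounded graph which carries the binary choices, and in Section~\ref{sec:grow} we describe how vertices are added to it. In Section~\ref{sec:last} we show that the last vertex can be given any degree in a long interval. In Section~\ref{sec:proof} we complete the proof of Theorem~\ref{thm:main}, and we end with some open problems.

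\section{Independent choices: the seed graph}\label{sec:seed}

In this section we find the graph from which our constructions start. Fix $\cF$ and $r$ as in Theorem~\ref{thm:main}, and let $f$ be the largest number of vertices in a member of $\cF$. A \emph{forbidden copy} is a subgraph isomorphic to a member of $\cF$.

Let $H[t]$ be obtained from $H$ by replacing each vertex with an independent set of size $t$. Let $\overline K_u\vee H$ be obtained from $H$ by adding $u$ pairwise non-adjacent vertices, each joined to all of $H$. The graph $K_r[f]$ is $\cF$-free and $K_{r+1}[f]$ is not. Hence there is a largest integer $u\geq0$ such that
\[
 \overline K_u\vee K_r[f]\ \text{ is $\cF$-free},
\]
and we fix this $u$. The use of a maximal set of dominating vertices to bound the remaining degrees goes back to K\'aszonyi and Tuza \cite{KT}.

Call $H$ \emph{dangerous} if $\overline K_u\vee H[f]$ contains a forbidden copy. Since a forbidden copy has at most $f$ vertices, we have the following.

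\begin{observation}\label{obs:danger}
If $H$ is dangerous and has a homomorphism to $H'$, then $H'$ is dangerous. In particular, no $r$-colourable graph is dangerous, and if $H$ is not dangerous then $\overline K_u\vee H[t]$ is $\cF$-free for every $t$. Also, $K_{r+1}$ is dangerous, and each dangerous graph has a dangerous subgraph on at most $f$ vertices.
\end{observation}

A \emph{scheme} $\sigma$ consists of a graph $\Gamma$ and pairs $(P_1,Q_1),\ldots,(P_s,Q_s)$ of subsets of $V(\Gamma)$. Given $K\geq f$, take disjoint copies $\Gamma^1,\ldots,\Gamma^K$ of $\Gamma$. We write $X^j$ for the copy in $\Gamma^j$ of a vertex or a set $X$. For $S\subseteq[K]=\{1,\ldots,K\}$ and $1\leq\ell\leq s$, let
\[
 N_\ell(S)=\bigcup_{j\notin S}P_\ell^j\;\cup\;\bigcup_{j\in S}Q_\ell^j .
\]
We define the graph $M(\sigma)$ as follows. Take $K=f$. For each $\ell$ and each $S\subseteq[f]$, add a vertex $x_{\ell,S}$ joined to $N_\ell(S)$. Then add a clique $B$ on $r-1$ vertices, joined to all the vertices $x_{\ell,S}$. To \emph{merge} the pair $(P_\ell,Q_\ell)$ means to replace both its sets by $P_\ell\cup Q_\ell$.

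\begin{example}
Let $\cF=\{K_3\}$, so that $r=2$ and $u=0$. Let $\Gamma$ be a single edge $pq$, with the one pair $(\{p\},\{q\})$. Then $M(\sigma)$ is triangle-free, but it acquires triangles when the pair is merged.
\end{example}

Our first lemma says that there is such an example for every $\cF$. Its proof is in the spirit of the partite construction of Ne\v{s}et\v{r}il and R\"odl \cite{NR}.

\begin{lemma}\label{lem:split}
There is a scheme $\sigma$ such that $M(\sigma)$ is not dangerous, but becomes dangerous when the first pair is merged.
\end{lemma}

\begin{proof}
For a dangerous graph $H$, let $\mu(H)$ be the least order of a subgraph which is not $r$-colourable. By Observation~\ref{obs:danger} we have $\mu(H)\leq f$, so we may choose a dangerous graph $H_0$ with $\mu:=\mu(H_0)$ as large as possible. By an \emph{obstruction} we mean a minimal non-$r$-colourable subgraph with exactly $\mu$ vertices. Every obstruction is $2$-connected.

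Form $H_0^+$ from $H_0$ by adding, for each vertex $h$, a new clique on $r-1$ vertices joined to $h$. The new vertices have degree $r-1$, so each subgraph of $H_0^+$ which is not $r$-colourable has at least $\mu$ vertices in $H_0$. Hence a homomorphism $\varphi$ from a graph $H$ to $H_0^+$ is injective on each obstruction of $H$, and maps it into $H_0$. Moreover, if $H$ is dangerous then $\mu(H)\geq\mu$, so $\mu(H)=\mu$ and $H$ has an obstruction. Let $\cE(H,\varphi)$ be the set of edges of $H_0$ which are images of edges of obstructions in $H$. Choose a dangerous graph $H$ and a homomorphism $\varphi:H\to H_0^+$ with $\cE(H,\varphi)$ minimal, and take an edge $hp\in\cE(H,\varphi)$.

Let $v_1,\ldots,v_s$ be the vertices of the independent set $\varphi^{-1}(h)$, and let $\Gamma=H-\{v_1,\ldots,v_s\}$. Let $P_\ell$ be the set of neighbours of $v_\ell$ in $\varphi^{-1}(p)$, and let $Q_\ell$ be the set of its other neighbours. This defines a scheme $\sigma_0$; write $M=M(\sigma_0)$. There is a homomorphism $\psi:M-B\to H$ which sends each $\Gamma^j$ to $\Gamma$ and each $x_{\ell,S}$ to $v_\ell$. We extend $\varphi\circ\psi$ to a homomorphism $\varphi':M\to H_0^+$ by sending $B$ to the clique attached at $h$.

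Let $D$ be an obstruction in $M$. Since $\varphi'$ maps $D$ injectively into $H_0$, the graph $D$ avoids $B$, and $\psi(D)$ is an obstruction in $H$. Thus $\cE(M,\varphi')\subseteq\cE(H,\varphi)$. Suppose that an edge $xz$ of $D$ has $\varphi'(x)=h$ and $\varphi'(z)=p$. Then $x=x_{\ell,S}$ for some $\ell$ and $S$, and $x$ is the only vertex of this form in $D$. As $D-x$ is connected, it lies in a single copy $\Gamma^j$. Now $z\in P_\ell^j\setminus Q_\ell^j$, so $j\notin S$, and so $\varphi'$ sends every neighbour of $x$ in $D$ to $p$. By injectivity $x$ has degree $1$ in $D$, which is impossible. Hence $hp\notin\cE(M,\varphi')$, and by minimality $M$ is not dangerous.

If we merge all the pairs of $\sigma_0$, then the resulting graph contains $H$ and so is dangerous. Merge the pairs one at a time, stop just before the graph becomes dangerous, and renumber the pairs.
\end{proof}

Given a scheme $\sigma$ and $K\geq f$, the \emph{seed} $\Sigma_K(\sigma)$ has vertex set $U\cup W\cup V_1\cup\cdots\cup V_r$, and its edges are as follows.
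\begin{itemize}
\item The set $W$ induces the disjoint union of $\Gamma^1,\ldots,\Gamma^K$.
\item The sets $V_1,\ldots,V_r$ are independent and are completely joined to one another. Each of $V_2,\ldots,V_r$ has $f$ vertices and has no edges to $W$.
\item For each $\ell$ and each $S\subseteq[K]$ with $|S|\leq f$, the set $V_1$ has $f$ vertices whose neighbourhood in $W$ is $N_\ell(S)$. It has no other vertices.
\item The set $U$ is independent, has $u$ vertices, and is joined to everything else.
\end{itemize}
Call $\sigma$ \emph{safe} if $\Sigma_f(\sigma)$ is $\cF$-free. In that case $\Sigma_K(\sigma)$ is $\cF$-free for all $K\geq f$. Indeed, a forbidden copy meets at most $f$ of the graphs $\Gamma^j$ and has at most $f$ vertices in $V_1$, so it could be transferred to $\Sigma_f(\sigma)$.

\begin{lemma}\label{lem:scheme}
There is a safe scheme whose first pair $(P,Q)$ satisfies $|Q|=|P|+1$, and which ceases to be safe if any further vertex of $\Gamma$ is added to $P$, or is added to $Q$.
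\end{lemma}

\begin{proof}
Take $\sigma$ from Lemma~\ref{lem:split}. Replace each vertex of its graph by an independent \emph{cell} of $2f$ vertices, and replace each set of the scheme by the corresponding union of cells. The new scheme is safe, since its seed with $K=f$ is a subgraph of $\overline K_u\vee M(\sigma)[2f]$. Call its first pair $(P_*,Q_*)$. Add vertices to the two sets of this pair, one at a time, for as long as the scheme stays safe, and let $(P,Q)$ be the result.

We claim that some cell in $P_*\cup Q_*$ has fewer than $f$ vertices in $P$. Suppose not. Let $M'$ be obtained from $M(\sigma)$ by merging the first pair and identifying all the vertices $x_{1,S}$. Then $M'$ is dangerous. But, using the $f$ vertices of $V_1$ with neighbourhood $N_1(\emptyset)$, we find $\overline K_u\vee M'[f]$ in the seed. This contradiction proves the claim.

Such a cell is not in $P_*$, so it lies in $Q_*$, and it has more than $f$ vertices in $Q\setminus P$. These vertices are \emph{twins}: they have the same neighbours and belong to the same sets of the scheme. By symmetry there are also more than $f$ twins in $P\setminus Q$.

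Now add further twins to one of these two groups until $|Q|=|P|+1$. The scheme remains safe, since a forbidden copy has at most $f$ vertices and so could be moved off the new twins. The maximality of $P$ and $Q$ is also preserved, since a new twin can be exchanged with an old one.
\end{proof}

From now on we fix a scheme as in Lemma~\ref{lem:scheme}, and we write $N(S)$ for $N_1(S)$. Note that
\begin{equation}\label{eq:size}
 |N(S)|=K|P|+|S|.
\end{equation}

\section{Growing saturated graphs: admissible sets}\label{sec:grow}

In this section we explain how the seed is enlarged. Let $K$ be a large even integer. Here and in Section~\ref{sec:last}, asymptotic notation refers to $K\to\infty$, and the implied constants depend only on $\cF$ and the scheme.

We begin by adding edges to the seed until it is $\cF$-saturated. After this the sets $U$ and $W$ stay fixed, and only the classes $V_1,\ldots,V_r$ grow. To add a vertex to $V_i$ with \emph{list} $L\subseteq W\cup V_i$ means to join the new vertex to $L$, to $U$, and to all the classes $V_j$ with $j\neq i$. We call $L$ \emph{$i$-admissible} if the resulting graph is $\cF$-free. Subsets of $i$-admissible sets are $i$-admissible.

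If the current graph is $\cF$-saturated and $L$ is a maximal $i$-admissible set, then the new graph is again $\cF$-saturated. By an \emph{extension} we mean the result of a sequence of such steps.

\begin{observation}\label{obs:degree}
In any extension of the saturated seed, each class $V_i$ induces a graph with maximum degree less than $f$, and each $i$-admissible set has fewer than $f$ vertices in $V_i$.
\end{observation}

Indeed, suppose that an old or new vertex $v$ of $V_i$ has $f$ neighbours in $V_i$. Then $U\cup\{v\}$, these neighbours and the other classes give a copy of $\overline K_{u+1}\vee K_r[f]$. By the choice of $u$, this graph is not $\cF$-free.

Call a set $L\subseteq W$ \emph{$i$-rich} if each subset of $L$ with at most $f$ vertices has at least $f$ common neighbours in $V_i$. An $i$-rich set is $i$-admissible, since in any forbidden copy we could replace the new vertex by an unused vertex of $V_i$. In particular, the empty set is always $i$-admissible.

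Also, $N_\ell(S)$ is $1$-rich for \emph{every} $S\subseteq[K]$ and every $\ell$. To see this, note that a subset of $N_\ell(S)$ with at most $f$ vertices is contained in $N_\ell(S')$ for some $S'\subseteq S$ with $|S'|\leq f$.

\begin{lemma}\label{lem:stable}
The saturated seed has an extension $G_0$ with $K^{O(1)}$ vertices, and there are families $\cI_1,\ldots,\cI_r$ of subsets of $W$, such that the following holds. In every extension of $G_0$, a subset of $W$ is $i$-admissible if and only if it is $i$-rich, and this happens if and only if it belongs to $\cI_i$.
\end{lemma}

\begin{proof}
While some $L\subseteq W$ is $i$-admissible but not $i$-rich, add a vertex to $V_i$ whose list is a maximal $i$-admissible set containing $L$. Each step gives a new common neighbour in $V_i$ to some set of at most $f$ vertices of $W$ which had fewer than $f$. So we stop after at most $rf(|W|+1)^f$ steps. Call the result $G_0$; since the seed has $K^{O(1)}$ vertices, so does $G_0$.

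Let $\cI_i$ be the family of subsets of $W$ that are $i$-admissible in $G_0$, or equivalently $i$-rich in $G_0$. In an extension of $G_0$, rich sets stay rich and inadmissible sets stay inadmissible. The lemma follows.
\end{proof}

The \emph{sort} of a vertex added after $G_0$ consists of its class together with its neighbourhood in $W$. The sort of such a vertex determines all its neighbours outside its own class. We call an extension of $G_0$ \emph{tame} if at most $r+1$ sorts occur. In particular, $G_0$ itself is tame.

\section{Consecutive degrees: the last vertex}\label{sec:last}

In this section we prove the following proposition, which is the main step towards Theorem~\ref{thm:main}. Let
\[
 y=\lfloor K^{1/4}\rfloor\qquad\text{and}\qquad d_0=K|P|+K/2 .
\]

\begin{prop}\label{prop:last}
If $K$ is sufficiently large, then the following holds for every tame graph $G$ and every integer $d$ with $d_0\leq d\leq d_0+2y$. There is a maximal $1$-admissible set of size $d$ in $G$, and there is a maximal member of $\cI_1$ of size $d$.
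\end{prop}

It is important that $K$ does not depend on the order of $G$. We shall need two known results. A family $\cC$ of partial functions from $[K]$ to $\{0,1\}$ \emph{shatters} a set $J\subseteq[K]$ if every function $J\to\{0,1\}$ is the restriction of a member of $\cC$. The first result is due to Alon, Hanneke, Holzman and Moran \cite{AHHM}, and we recall its short proof.

\begin{fact}\label{fact:AHHM}
If $\cC$ shatters no set of size $f$, then there is a family of $K^{O(\log K)}$ functions $[K]\to\{0,1\}$ such that each member of $\cC$ extends to one of them.
\end{fact}

\begin{proof}
Let $s(\cC)$ be the number of sets shattered by $\cC$, so that $s(\cC)\leq(K+1)^f$. If $\cC_0$ and $\cC_1$ are the subfamilies taking the values $0$ and $1$ at a point $j$, then $s(\cC_0)+s(\cC_1)\leq s(\cC)$.

Given $c\in\cC$, scan $j=1,\ldots,K$ while keeping a current family, which is initially $\cC$. At $j$, guess the value whose subfamily of the current family shatters more sets, guessing $0$ in a tie. If $c(j)$ is defined and differs from the guess, correct the guess and pass to the subfamily with the correct value. The current family always contains $c$, and each correction at least halves the number of shattered sets. So there are at most $f\log_2(K+1)$ corrections. The resulting function extends $c$, and it is determined by the positions of the corrections.
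\end{proof}

The second result is a standard form of the Satisfiability Coding Lemma of Paturi, Pudl\'ak and Zane \cite{PPZ}. We identify subsets of $[K]$ with truth assignments.

\begin{fact}\label{fact:PPZ}
Let $\cA$ be the set of satisfying assignments of a formula in conjunctive normal form, on $K$ variables and with at most $f$ literals in each clause. For $S\in\cA$, let $I(S)$ be the number of indices $j$ with $S\triangle\{j\}\notin\cA$. Then
\[
 \sum_{S\in\cA}2^{I(S)/f}\leq2^K .
\]
\end{fact}

For the rest of this section we fix a tame graph $G$, and `admissible' means $1$-admissible in $G$. Order the set $W\cup V_1$, with the vertices of $W$ first. Given $S\subseteq[K]$, start with the admissible set $N(S)$, go through the other vertices in order, and add each one that keeps the set admissible. Let $E(S)$ be the set of vertices added. Then $N(S)\cup E(S)$ is a maximal admissible set, and $N(S)\cup(E(S)\cap W)$ is a maximal member of $\cI_1$.

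Our aim is to show that $E(S)$ rarely changes when one element is added to $S$. We first show that $E(S)$ is usually small.

\begin{lemma}\label{lem:few}
At most $2^{K-\Omega(y)}$ sets $S\subseteq[K]$ satisfy $|E(S)\cap W|\geq y$.
\end{lemma}

\begin{proof}
Fix $\gamma\in V(\Gamma)\setminus P$. For each $S$ define a partial function $c_S$ as follows. Let $c_S(j)=0$ if $j\in S$, let $c_S(j)=1$ if $j\notin S$ and $\gamma^j\in E(S)$, and leave $c_S(j)$ undefined otherwise. We claim that these functions shatter no set of size $f$.

Suppose that they shatter such a set $J$. Let $\sigma'$ be our scheme with $\gamma$ added to $P$. By Lemma~\ref{lem:scheme}, the seed $\Sigma_f(\sigma')$ contains a forbidden copy $D$. Identify its $f$ copies of $\Gamma$ with the graphs $\Gamma^j$, $j\in J$, in $G$. Similarly, identify its sets $U,V_2,\ldots,V_r$ with the corresponding sets of the original seed in $G$.

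For each vertex in the first class of $\Sigma_f(\sigma')$, its neighbourhood in $W$ is then a subset of a member of $\cI_1$. For the pairs with $\ell\geq2$, this holds because the sets $N_\ell(S)$ are $1$-rich. For the first pair, the neighbourhood consists of $Q^j$ for $j$ in some $J'\subseteq J$, and of $P^j\cup\{\gamma^j\}$ for $j\in J\setminus J'$. It is therefore contained in $N(S)\cup(E(S)\cap W)$, for any $S$ such that $c_S$ is $0$ on $J'$ and $1$ on $J\setminus J'$.

Since the members of $\cI_1$ are $1$-rich, each vertex of $D$ in the first class has at least $f$ possible images in $V_1$. We can choose distinct images greedily, and so we obtain a forbidden copy in $G$. This contradiction proves the claim.

Now apply Fact~\ref{fact:AHHM}. If $c_S$ takes the value $1$ at least $z$ times and extends to $h$, then $S$ is a subset of $h^{-1}(0)$, which has at most $K-z$ elements. Hence at most $K^{O(\log K)}2^{K-z}$ sets $S$ have $\gamma^j\in E(S)$ for at least $z$ indices $j\notin S$. By symmetry, the same bound holds for $\gamma\in V(\Gamma)\setminus Q$ and indices $j\in S$.

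If $|E(S)\cap W|\geq y$, then one of these at most $2v(\Gamma)$ events occurs with $z=y/(2v(\Gamma))$. Since $(\log K)^2=o(y)$, the lemma follows.
\end{proof}

The class $V_1$ may be arbitrarily large, so we next check that it has few essentially different vertices. For $E\subseteq W\cup V_1$, let
\[
 \cA(E)=\{S\subseteq[K]: N(S)\cup E\text{ is admissible}\}.
\]

\begin{lemma}\label{lem:kinds}
Let $E\subseteq W\cup V_1$ have fewer than $f$ vertices in $V_1$. Then, as $v$ ranges over $V_1$, there are only $K^{O(1)}$ distinct families $\cA(E\cup\{v\})$.
\end{lemma}

\begin{proof}
Call a vertex of $V_1$ \emph{ordinary} if it is not in $V(G_0)\cup E$. Let $v$ be ordinary, add a new vertex $x$ to the first class with list $W\cup E\cup\{v\}$, and consider a forbidden copy $D$ which uses the edge $xv$. Let $Z$ be the vertex set of the component containing $v$ in the subgraph of $D-x$ induced on $V_1$. If all the vertices of $Z$ are ordinary, then we assign to $D$ a \emph{description}, which records:
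\begin{itemize}
\item the member $F$ of $\cF$ that is embedded, and the vertices of $F$ placed at $x$ and at $v$;
\item the vertices of $F$ placed in $Z$, and for each of them the sort of its image;
\item the set $Y$ of neighbours of $x$ in $D$ that lie in $W$.
\end{itemize}
Since $G$ is tame and $|Y|\leq f$, there are $K^{O(1)}$ descriptions. For each description that occurs, for any choice of $v$, fix one copy with that description. Let $X$ consist of $V(G_0)\cup E$ and all the vertices of $G$ in the fixed copies. Then $|X|=K^{O(1)}$.

Call $v\in V_1$ \emph{remote} if the ball of radius $f$ about $v$ in $G[V_1]$ avoids $X$. By Observation~\ref{obs:degree}, all but $K^{O(1)}$ vertices of $V_1$ are remote. Also, the balls about remote vertices, rooted at their centres and with vertices labelled by their sorts, fall into $O(1)$ isomorphism classes. So it is enough to show that $\cA(E\cup\{v\})=\cA(E\cup\{v'\})$ whenever $v$ and $v'$ are remote and have isomorphic balls.

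Both families are contained in $\cA(E)$, so let $S\in\cA(E)\setminus\cA(E\cup\{v\})$. With the list $N(S)\cup E\cup\{v\}$ there is a forbidden copy $D$, and it must use the edge $xv$. Its set $Z$ lies in the ball about $v$, so $D$ has a description, and in this description $Y\subseteq N(S)\cup E$. Let $D'$ be the fixed copy with the same description.

We embed $F$ as follows. The vertices which $D$ places in $Z$ go to the corresponding vertices of the ball about $v'$. All the other vertices are placed as in $D'$. This map is injective, since the ball avoids $X$. Edges within the first group are preserved by the isomorphism of balls. In $D'$, each edge between the two groups either ends in $U\cup W\cup V_2\cup\cdots\cup V_r$, or is the edge that now becomes $xv'$. Edges of the former kind are present because the sorts agree. Finally, the only neighbours of $x$ in $W\cup V_1$ that are used lie in $Y\cup E\cup\{v'\}$.

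Hence $S\notin\cA(E\cup\{v'\})$. The reverse inclusion follows by symmetry.
\end{proof}

Call an index $j\in[K]$ \emph{sensitive} for $S$ if $E(S)$ meets $\Gamma^j$, or if $S\triangle\{j\}\notin\cA(E(S))$. Call $S$ \emph{good} if $|E(S)\cap W|<y$ and at most $y^2+y$ indices are sensitive for $S$.

\begin{lemma}\label{lem:good}
All but at most $2^{K-\Omega(y)}$ subsets of $[K]$ are good.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:few}, we need only consider sets $S$ with $|E(S)\cap W|<y$. We first count the possibilities for $E(S)$. There are at most $(|W|+1)^y$ possibilities for $E(S)\cap W$. After that, fewer than $f$ vertices of $V_1$ are added, by Observation~\ref{obs:degree}.

Suppose that $E$ is the set added so far. The next vertex to be added, if there is one, is the first remaining vertex $v$ of $V_1$ with $S\in\cA(E\cup\{v\})$. It is therefore the first remaining vertex with its value of $\cA(E\cup\{v\})$, and Lemma~\ref{lem:kinds} leaves $K^{O(1)}$ possibilities for it. Thus there are $2^{O(y\log K)}$ possibilities for $E(S)$ in all.

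Fix one such set $E$. The set $N(S)\cup E$ is inadmissible exactly when it contains an inadmissible set $Y$ with $|Y|\leq f$. For a given $Y$, the condition $Y\subseteq N(S)\cup E$ is either impossible, or is a conjunction of at most $f$ conditions of the form $j\in S$ or $j\notin S$. Hence Fact~\ref{fact:PPZ} applies to $\cA(E)$, and at most $2^{K-y^2/f}$ of its members have $I(S)>y^2$.

If $E(S)=E$ and $I(S)\leq y^2$, then $S$ is good. Since $y\log K=o(y^2)$, summing over $E$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:flip}
If $S'=S\triangle\{j\}$ and $j$ is sensitive for neither $S$ nor $S'$, then $E(S)=E(S')$.
\end{lemma}

\begin{proof}
Suppose not, and let $v$ be the first vertex of $E(S)\triangle E(S')$, say $v\in E(S)$. Then $v$ is in neither $\Gamma^j$ nor $N(S)$, so $v\notin N(S')$. When the procedure for $S'$ reaches $v$, its current set together with $v$ is contained in $N(S')\cup E(S)$. This set is admissible, since $j$ is not sensitive for $S$. Hence $v\in E(S')$, a contradiction.
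\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:last}]
Take a uniformly random ordering of $[K]$, and let $S_k$ consist of its first $k$ elements. We consider the $4y+1$ values of $k$ with $|k-K/2|\leq2y$. For each of them $\binom Kk=\Omega(2^K/\sqrt K)$. So, by Lemma~\ref{lem:good}, with probability $1-o(1)$ all these sets $S_k$ are good.

Given $S_k$, the element of $S_{k+1}\setminus S_k$ is uniformly distributed in $[K]\setminus S_k$, and the element of $S_k\setminus S_{k-1}$ is uniformly distributed in $S_k$. If $S_k$ is good, then each of them is sensitive for $S_k$ with probability $O(y^2/K)$. Since $y^3/K\to0$, there is an ordering for which all our sets $S_k$ are good and none of these elements is sensitive.

For this ordering, Lemma~\ref{lem:flip} shows that $E(S_k)$ is the same set $E$ for all our values of $k$. Further, $|E|<y+f\leq2y$. By \eqref{eq:size}, the maximal admissible set $N(S_k)\cup E$ has size $K|P|+k+|E|$. These sizes run through all the integers from $d_0-2y+|E|$ to $d_0+2y+|E|$, and so they include $d$. The same argument applies to the maximal members $N(S_k)\cup(E\cap W)$ of $\cI_1$.
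\end{proof}

\section{Reaching a given number of edges}\label{sec:proof}

In this section we deduce Theorem~\ref{thm:main}. Fix $K$ so large that Proposition~\ref{prop:last} holds and $y\geq f+r$. From now on $n_0=v(G_0)$, $d_0$ and $y$ are constants depending only on $\cF$. We may assume that $n$ is large, since for bounded $n$ the theorem is vacuous once $C$ is large enough.

By Proposition~\ref{prop:last} applied to $G_0$, there are maximal members $L_1$ and $L_1'$ of $\cI_1$ with
\[
 |L_1|=d_0\qquad\text{and}\qquad|L_1'|=d_0+f+r .
\]
Choose also a maximal member $L_i$ of $\cI_i$ for each $i\geq2$. To \emph{use} one of these $r+1$ sets means to add a vertex to the corresponding class, taking as its list a maximal admissible set which contains the given set. By Lemma~\ref{lem:stable} this is always possible, and the list meets $W$ in exactly the given set. Hence every graph obtained from $G_0$ in this way is tame.

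Let $T=n-1-n_0-\lceil n/r\rceil$. Define graphs $G_1,\ldots,G_T$ by starting from $G_0$ and using $L_2,\ldots,L_r$ in cyclic order, so that $G_t$ has $n_0+t$ vertices. For $0\leq t\leq T$, let $\delta_t$ be the value of $|U|+|V_2|+\cdots+|V_r|$ in $G_t$, and let
\[
 q_t=n-1-n_0-t,\qquad a_t=\delta_t+d_0+f,\qquad m_t=e(G_t)+q_ta_t+\delta_t+d_0+y .
\]
Note that $\delta_t=\delta_0+t$ and $q_t\geq n/r$.

\begin{lemma}\label{lem:steer}
For $0\leq t\leq T$, each integer $m$ with $m_t\leq m\leq m_t+n$ belongs to $\Spec(n,\cF)$.
\end{lemma}

\begin{proof}
Write $m=m_t+\theta q_t$, where $0\leq\theta\leq r$. Starting from $G_t$, we add $q_t$ vertices to $V_1$, each time using $L_1$ or $L_1'$. By Observation~\ref{obs:degree}, using $L_1$ adds between $a_t-f$ and $a_t$ edges, while using $L_1'$ adds between $a_t+r$ and $a_t+r+f$ edges.

After $k$ steps, let the number of edges be $e(G_t)+k(a_t+\theta)+\varepsilon_k$, so that $\varepsilon_0=0$. If $\varepsilon_k\geq0$ then we use $L_1$, and $\varepsilon_{k+1}-\varepsilon_k\in[-f-r,0]$. If $\varepsilon_k<0$ then we use $L_1'$, and $\varepsilon_{k+1}-\varepsilon_k\in[0,f+r]$. Hence $|\varepsilon_k|\leq f+r\leq y$ throughout.

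We end with a tame graph $G$ on $n-1$ vertices, for which the integer
\[
 d=m-e(G)-\delta_t=d_0+y-\varepsilon_{q_t}
\]
lies between $d_0$ and $d_0+2y$. By Proposition~\ref{prop:last}, the graph $G$ has a maximal $1$-admissible set of size $d$. Add a last vertex to $V_1$ with this list. The resulting graph is $\cF$-saturated, has $n$ vertices, and has $e(G)+\delta_t+d=m$ edges.
\end{proof}

It remains to check that these intervals cover the required range. For $t<T$ we have $e(G_{t+1})-e(G_t)\leq n_0+t$ and $q_{t+1}a_{t+1}-q_ta_t\leq q_t-1$. Therefore
\[
 m_{t+1}-m_t\leq n_0+t+q_t<n .
\]
Given an integer $m$ with $m_0\leq m\leq m_T$, take the largest $t$ with $m_t\leq m$. Then $m\leq m_t+n$, so $m\in\Spec(n,\cF)$ by Lemma~\ref{lem:steer}.

Clearly $m_0=O(n)$. At the other end, the $T$ vertices of $G_T$ outside $G_0$ span a graph which contains the balanced complete $(r-1)$-partite graph. Also $q_T=\lceil n/r\rceil$ and $a_T\geq T$. Thus
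\[
 m_T\geq t_{r-1}(T)+\lceil n/r\rceil\,T\geq t_r(n)-(n_0+1)n ,
\]
because the middle expression counts the edges left after deleting $n_0+1$ suitable vertices from the balanced complete $r$-partite graph on $n$ vertices. This completes the proof of Theorem~\ref{thm:main}, and hence also of Theorem~\ref{thm:missing}. \qed

\section{Concluding remarks and open problems}

The family $\cF$ in Theorem~\ref{thm:main} has to be finite. If $\cF$ consists of all the odd cycles, then the saturated graphs are the complete bipartite graphs, and $\Spec(n,\cF)$ has only $\lfloor n/2\rfloor$ elements.

We have determined the spectrum of $F$ apart from $O(n)$ values at each end whenever $\ex(n,F)=t_r(n)+O(n)$, where $\chi(F)=r+1\geq3$. For some graphs, such as $K_{2,2,2}$, the difference $\ex(n,F)-t_r(n)$ is superlinear, and then our theorem does not reach the top $o(n^2)$ values. Our method does not seem to apply in that range, since it relies on the bounded degrees in Observation~\ref{obs:degree}. Is it true for every non-bipartite $F$ that $\Spec(n,F)$ contains all the integers between $Cn$ and $\ex(n,F)-Cn$?

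We have made no attempt to control the constant $C$, and the value given by the proof is very large. Can $C$ be taken to be polynomial in $v(F)$? For odd cycles a linear dependence suffices, in the sense that only $O(v(F)n)$ values are left undecided in \cite{GKK}.

Finally, what happens for bipartite graphs? If $F$ is bipartite and contains a cycle, are there constants $c,C>0$ such that every integer between $Cn$ and $c\cdot\ex(n,F)$ lies in $\Spec(n,F)$?

\begin{thebibliography}{99}

\bibitem{AHHM} N.~Alon, S.~Hanneke, R.~Holzman and S.~Moran, A theory of PAC learnability of partial concept classes, \emph{Proc.\ FOCS 2021}; arXiv:2107.08444.

\bibitem{AFGS} K.~Amin, J.~Faudree, R.~J.~Gould and E.~Sidorowicz, On the non-$(p-1)$-partite $K_p$-free graphs, \emph{Discuss.\ Math.\ Graph Theory} 33 (2013), 9--23.

\bibitem{BD} P.~Balister and A.~Dogan, On the edge spectrum of saturated graphs for paths and stars, \emph{J.~Graph Theory} 89 (2018), 364--385.

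\bibitem{BCFFH} C.~Barefoot, K.~Casey, D.~Fisher, K.~Fraughnaugh and F.~Harary, Size in maximal triangle-free graphs and minimal graphs of diameter 2, \emph{Discrete Math.} 138 (1995), 93--99.

\bibitem{survey} B.~L.~Currie, J.~R.~Faudree, R.~J.~Faudree and J.~R.~Schmitt, A survey of minimum saturated graphs, \emph{Electron.\ J.~Combin.}, Dynamic Survey DS19, second edition (2021).

\bibitem{EHM} P.~Erd\H{o}s, A.~Hajnal and J.~W.~Moon, A problem in graph theory, \emph{Amer.\ Math.\ Monthly} 71 (1964), 1107--1110.

\bibitem{ErdosSimonovits} P.~Erd\H{o}s and M.~Simonovits, A limit theorem in graph theory, \emph{Studia Sci.\ Math.\ Hungar.} 1 (1966), 51--57.

\bibitem{ErdosStone} P.~Erd\H{o}s and A.~H.~Stone, On the structure of linear graphs, \emph{Bull.\ Amer.\ Math.\ Soc.} 52 (1946), 1087--1091.

\bibitem{FG} J.~Fuller and R.~J.~Gould, On $(K_t-e)$-saturated graphs, \emph{Graphs Combin.} 34 (2018), 85--95.

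\bibitem{GHM} J.~Gao, X.~Hou and Y.~Ma, The edge spectrum of $K_4^-$-saturated graphs, arXiv:1804.10359.

\bibitem{GouldTalk} R.~J.~Gould, A look at saturated graphs, lecture slides, November 2018.

\bibitem{GKK} R.~J.~Gould, A.~K\"undgen and M.~Kang, On the saturation spectrum of odd cycles, \emph{J.~Graph Theory} (2024), doi:10.1002/jgt.23052.

\bibitem{KT} L.~K\'aszonyi and Zs.~Tuza, Saturated graphs with minimal number of edges, \emph{J.~Graph Theory} 10 (1986), 203--210.

\bibitem{Ma} Y.~Ma, On the saturation spectrum of the unions of disjoint cycles, arXiv:2311.16899.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl, A short proof of the existence of highly chromatic hypergraphs without short cycles, \emph{J.~Combin.\ Theory Ser.~B} 27 (1979), 225--227.

\bibitem{PPZ} R.~Paturi, P.~Pudl\'ak and F.~Zane, Satisfiability coding lemma, \emph{Chicago J.\ Theoret.\ Comput.\ Sci.} (1999), Article 11.

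\bibitem{Simonovits} M.~Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Proc.\ Colloq., Tihany, 1966)}, Academic Press, 1968, 279--319.

\end{thebibliography}

\end{document}
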